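# Topological T-duality over groupoids: a KK-equivalence and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the T-duality transformation is an equivariant KK-equivalence for torus bundles of any rank over a locally compact groupoid, provided the monodromy preserves a metric. This covers principal torus bundles with arbitrary, possibly non-proper, symmetries, and all affine torus bundles over proper groupoids. The metric is unnecessary in rank at most 2. In every rank at least 3, equivariant T-duality can fail without it. For principal bundles we also determine the transformation, after inverting the degree, when the Poincaré class is replaced by any nondegenerate class.

## 1. Introduction

### 1.1 Previous results

Without symmetries, T-dual torus bundles have isomorphic twisted K-theory. This is due to Bouwknegt–Evslin–Mathai [BEM] and Bunke–Rumpf–Schick [BRS] for principal bundles, and to Baraglia [Ba1] for bundles with monodromy. The crossed-product approach [MR, Da] applies the Connes–Thom isomorphism to a lift of the $\mathbb R^n$-action to the twist. The best equivariant results I know are the following.

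* Schneider [Sch] proves the isomorphism for a finite group acting by translations, over a point, for triples of order 1. For order $L$ he obtains a six-term sequence involving a mapping cone.
* Dove and Schick [DS] prove it for principal **circle** bundles over finite $G$-CW-complexes, with $G$ a **compact Lie** group. They leave higher rank to future work, and note that the literature on stacks does not provide a K-theory isomorphism. The case of proper étale groupoids is proposed at the end of [Sch].
* Gomi, Kubota and Thiang [GKT] treat the dual tori attached to a twisted crystallographic group, with its finite point group. Baraglia [Ba2] treats affine torus bundles with an involution, in KR-theory.

We work in complex K-theory and do not consider the antilinear symmetries of [GKT, Ba2].

### 1.2 Setting

Spaces and groupoids are second countable, locally compact and Hausdorff. Let $\mathcal G$ be a groupoid with unit space $X$ and a Haar system. For example, $\mathcal G=G\ltimes X$ for any action of a locally compact group.

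Let $\Lambda\to X$ be a $\mathcal G$-equivariant locally constant bundle of lattices of rank $n$, and put $V=\Lambda\otimes\mathbb R$. An *affine torus bundle* is a locally trivial $V/\Lambda$-torsor $E\to X$ with a $\mathcal G$-action satisfying $g(e+v)=ge+gv$. It is *principal* if $\Lambda$ is constant with trivial action.

A *twist* is an equivariant locally trivial bundle of graded $C^*$-algebras with fibre $\mathbb K(H)$, where $H$ is a separable graded Hilbert space. An *equivalence* of twists is an equivariant locally trivial bundle of graded imprimitivity bimodules.

A *triple* consists of:

* affine torus bundles $E,\hat E$ of rank $n$, with lattices $\Lambda,\hat\Lambda$;
* twists $\mathcal A$ on $E$ and $\hat{\mathcal A}$ on $\hat E$;
* an equivalence $\mathcal P$ between their pull-backs to $E\times_X\hat E$.

The *reversed triple* exchanges the two sides and uses the dual bimodule $\mathcal P^*$.

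Restricting $\mathcal P$ to slices shows that both twists are Morita trivial on each fibre. Thus $\mathcal P$ defines a line bundle on $E_x\times\hat E_x$, up to line bundles from the two factors. The mixed Künneth component of its Chern class is the *order*
$$\varphi_x\in H^1(E_x;\mathbb Z)\otimes H^1(\hat E_x;\mathbb Z)=\operatorname{Hom}(\Lambda_x,\hat\Lambda_x^*).$$
It is locally constant and $\mathcal G$-invariant. Our sign convention is fixed by (3) below. The reversed triple has order $\pm\varphi^t$.

We assume throughout that $\varphi$ is injective, and call $d=[\hat\Lambda^*:\varphi\Lambda]$ the *degree*. A *T-duality triple* is a triple of degree 1. This is the usual Poincaré condition. Schneider's triples of order $L\ne0$ have $\varphi=\pm L\cdot\mathrm{id}$.

Put $A=\Gamma_0(E,\mathcal A)$ and $\hat A=\Gamma_0(\hat E,\hat{\mathcal A})$. Define $K^*_{\mathcal G}(E,\mathcal A)=K_*(A\rtimes\mathcal G)$, using either full or reduced crossed products. If $V$ has an invariant metric, then pulling back to $E\times_X\hat E$, applying $\mathcal P$ and pushing forward defines the *T-duality transformation*
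$$\tau\in KK^{\mathcal G}\big(A,\ \mathrm{Cl}(V^*)\otimes\hat A\big).$$
The precise definition is in §2.

### 1.3 New results

**Theorem A.** *For every T-duality triple such that $V$ has a $\mathcal G$-invariant metric, $\tau$ is a $KK^{\mathcal G}$-equivalence. Its inverse is given by the transformation of the reversed triple. In particular:*

1. *For principal bundles of any rank and **any** $\mathcal G$, we have $K^*_{\mathcal G}(E,\mathcal A)\cong K^{*+n}_{\mathcal G}(\hat E,\hat{\mathcal A})$.*
2. *For proper $\mathcal G$ and **any** affine bundles, we have $K^*_{\mathcal G}(E,\mathcal A)\cong K^{*}_{\mathcal G}(\hat E,\mathrm{Cl}(V^*)\otimes\hat{\mathcal A})$.*

This contains the isomorphism theorems of [Sch] and [DS], and gives their extensions to higher rank and to orbifolds. It needs no compactness or cell structure on the base.

Without a metric, $\mathrm{Cl}(V^*)$ is replaced by the orientation twist $\mathfrak o(V)$, recalled in §6. Let $\gamma_V\in KK^{\mathcal G}(C_0(X),C_0(X))$ be the pull-back of Kasparov's $\gamma$-element of $GL_n(\mathbb R)$ along the frame bundle of $V$.

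**Theorem B.**

1. *For every T-duality triple there are $KK^{\mathcal G}$-classes in both directions between $A$ and $\mathfrak o(V)\otimes\hat A$ whose two products are multiplication by $\gamma_V$. They always induce isomorphisms on the Baum–Connes groups $K_*^{\rm top}(\mathcal G;-)$.*
2. *These classes are $KK^{\mathcal G}$-equivalences if $n\le2$, or if $\mathcal G$ is a-T-menable (for example, amenable).*
3. *For each $n\ge3$ there is a T-duality triple over a point, equivariant for $\mathbb T^n\rtimes GL_n(\mathbb Z)$, for which $A$ is not equivariantly KK-equivalent, in either degree, to $\mathfrak o(V)\otimes\hat A$ or to $\hat A$.*

Now let both bundles be principal and let $\varphi$ be constant, of any degree $d$. For $j\in\Lambda^*$, let $\ell_j\to X$ be the equivariant line bundle of functions $u:E_x\to\mathbb C$ with $u(e+v)=e^{2\pi ij(v)}u(e)$. Define $\hat\ell_k$ for $k\in\hat\Lambda^*$ in the same way. Tensoring with these bundles makes $\Lambda^*$ and $\hat\Lambda^*$ act on all $KK^{\mathcal G}$-groups and on equivariant K-theory. Summing over coset representatives, put
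$$\rho=\sum_{j\in\Lambda^*/\varphi^t\hat\Lambda}[\ell_j],\qquad\hat\rho=\sum_{k\in\hat\Lambda^*/\varphi\Lambda}[\hat\ell_k].$$
Let $\Phi\subset V/\Lambda$ and $\hat\Phi\subset\hat V/\hat\Lambda$ be the annihilators of $\varphi^t\hat\Lambda$ and $\varphi\Lambda$. For order $L$, these are the $L$-torsion subgroups. Regard $\tau$ and the transformation $\tau^\vee$ of the reversed triple as classes of degree $n$ between $A$ and $\hat A$. Kasparov products are written from left to right.

**Theorem C.**

1. *We have $\tau\tau^\vee=\pm\hat\rho\cdot1_A$ and $\tau^\vee\tau=\pm\rho\cdot1_{\hat A}$.*
2. *After inverting $d$, the map induced by $\tau$ is the averaging projection onto the $\hat\Lambda^*$-invariants, followed by an isomorphism*
$$K^*_{\mathcal G}(E,\mathcal A)[1/d]^{\hat\Lambda^*}\ \cong\ K^{*+n}_{\mathcal G}(\hat E,\hat{\mathcal A})[1/d]^{\Lambda^*}.$$
3. *In Schneider's setting, let $X$ be a point, let the twists be ungraded, and let a finite group $\Gamma$ act by translations $\chi,\hat\chi$. Then $\tau$ is invertible in $KK^\Gamma[1/d]$ if and only if the image $S$ of $(\chi,\hat\chi)$ satisfies*
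$$S\cap(\Phi\times0)=S\cap(0\times\hat\Phi)=0.\tag{$*$}$$
*This holds if $\gcd(|\Gamma|,d)=1$. If $(*)$ fails, $\tau$ is not invertible even in $KK^\Gamma\otimes\mathbb Q$.*

As in Mukai's inversion theorem [Mu], we compose the two transformations and localise the resulting kernel. The difficulty is that this kernel is only continuous, and that one cannot average over $\mathcal G$ to find an invariant connection. In §3 we deform the kernel canonically by averaging over the torus instead.

## 2. KK-theoretic preliminaries

We use Le Gall's $KK^{\mathcal G}$ [LG]; see also [EM]. Tensor products are graded and taken over $C_0(X)$. We use the following standard properties:

* the interchange law $(x\otimes1)(1\otimes y)=(1\otimes y)(x\otimes1)$ for even classes;
* pull-back along generalised morphisms of groupoids;
* the forgetful functors $KK^{\mathcal G\ltimes Z}\to KK^{\mathcal G}$;
* descent to full and reduced crossed products.

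An equivariant bimodule $\mathcal E_1$ whose left action is by compact operators defines a class $[\mathcal E_1]$, with operator zero. Its product with a cycle $(\mathcal E_2,F_2)$ is represented by any equivariant cycle $(\mathcal E_1\otimes\mathcal E_2,F)$ for which $F$ is an $F_2$-connection. For self-adjoint operators, this means that
$$FT_\xi-(-1)^{|\xi|}T_\xi F_2$$
is compact for a set of homogeneous $\xi\in\mathcal E_1$ with dense span, where $T_\xi\eta=\xi\otimes\eta$.

An equivariant covering $q:Z'\to Z$ has a *transfer* class $[q]\in KK^{\mathcal G}(C_0(Z'),C_0(Z))$ of this kind. Its module is the completion of $C_c(Z')$ for the inner product that sums over fibres. The covering may be infinite, and we allow coefficients in a bundle of algebras on $Z$.

Until §6, fix an invariant metric on $V$. Give $\hat V$ the metric for which $\varphi:V\to\hat V^*$ is an isometry, and identify $\mathrm{Cl}(\hat V^*)=\mathrm{Cl}(V)$ through $\varphi$. Our Clifford algebras are complex, with $v^*=v$ and $v^2=|v|^2$. Put $b(x)=x(1+x^2)^{-1/2}$.

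Let $Z=E$ or $Z=V$, with the fibrewise Haar measures for which $V/\Lambda$ has volume 1. On the module $L^2(Z/X)\otimes\mathrm{Cl}(V^*)$ consider the invariant operator
$$D_Z=\frac1{2\pi i}\sum_r e_r^*\,\partial_{e_r},$$
where $(e_r)$ is a basis of $V$ and the dual basis acts by left multiplication. The operator $b(D_Z)$ defines the push-forward class
$$\delta_Z\in KK^{\mathcal G}(C_0(Z),\mathrm{Cl}(V^*)).$$

Let $s\in KK^{\mathcal G}(\mathrm{Cl}(V^*)\otimes\mathrm{Cl}(V),C_0(X))$ be the Morita equivalence $\bigwedge V_{\mathbb C}$. Here $v$ acts by $v\wedge+\iota_v$, and its metric dual acts by $i(v\wedge-\iota_v)$. Then $\Delta_Z=(\delta_Z\otimes1)s$ is Kasparov's Dirac element, given by the fibrewise de Rham operator.

Let $\beta\in KK^{\mathcal G}(C_0(X),C_0(V)\otimes\mathrm{Cl}(V))$ be the Bott element, given by multiplication by $b(v)$. Kasparov's $O(n)$-equivariant Bott periodicity [K1, §5], pulled back along the orthonormal frame bundle [LG, §7], says
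$$\beta\,\Delta_V=1.\tag{1}$$

**Lemma 1.** *Suppose $E$ has an invariant section $e_0$, and let $q:V\to E$ be the covering $v\mapsto e_0+v$. Then $[q]\,\delta_E=\delta_V$.*

*Proof.* The product module is $L^2(V/X)\otimes\mathrm{Cl}(V^*)$, with $T_\xi\eta=\xi\cdot(\eta\circ q)$. Take $\xi\in C_c(V)$ with continuous fibre derivatives of all orders. Then $R=D_VT_\xi-T_\xi D_E$ is bounded and supported over a compact subset of $X$. With $r=\sqrt{1+t^2}$, we have $b(x)=\frac1\pi\sum_\pm\int_0^\infty(x\pm ir)^{-1}dt$, where the two terms are added before integrating. Hence
$$b(D_V)T_\xi-T_\xi b(D_E)=-\frac1\pi\sum_\pm\int_0^\infty(D_V\pm ir)^{-1}R\,(D_E\pm ir)^{-1}\,dt.$$
The integrand has norm at most $\|R\|r^{-2}$. It is compact because $D_E$ has compact resolvent locally over $X$. So $b(D_V)$ is a $b(D_E)$-connection. ∎

The fibres of $\hat E$ are compact, so the sections of $\mathcal P$ define a class $[\mathcal P]\in KK^{\mathcal G}(A,C_0(E)\otimes\hat A)$. It is the pull-back followed by the equivalence of twists. Define
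$$\tau=[\mathcal P](\delta_E\otimes1_{\hat A}),\qquad\tau^\vee=[\mathcal P^*](\delta_{\hat E}\otimes1_A),$$
$$\hat\tau=(1\otimes\tau^\vee)(s\otimes1_A)\in KK^{\mathcal G}(\mathrm{Cl}(V^*)\otimes\hat A,\ A).$$

## 3. Flattening the composite kernel

Let $Y=E\times_XE$. For $y=(e,e')\in Y$ over $x$ and $z\in\hat E_x$, put
$$\mathcal Q_{y,z}=\mathcal P_{e,z}\otimes_{\hat{\mathcal A}_z}\mathcal P_{e',z}^*.$$
This is an equivalence over $Y\times_X\hat E$ between $\mathcal A_e$ and $\mathcal A_{e'}$. For $e=e'$ it is canonically $\mathcal A_e$.

An *isomorphism* of imprimitivity bimodules means an even unitary bimodule map. We use two standard non-equivariant facts (see [RW, Ch. 5]; gradings add only a locally constant parity).

* An imprimitivity bimodule between the fibres of two twists at one point extends to an equivalence near that point.
* Given two equivalences between the same twists, their fibrewise isomorphisms form a principal $U(1)$-bundle over an open and closed subset of the base.

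A *frame* at $y=(e,e')$ is an $\mathcal A_e$–$\mathcal A_{e'}$ imprimitivity bimodule $M$ together with a continuous family of isomorphisms $\theta_z:M\to\mathcal Q_{y,z}$, for $z\in\hat E_x$. We identify frames that differ by an isomorphism of $M$.

**Lemma 2.** *The frames at $y$ form a nonempty torsor for $C(\hat E_x,U(1))/U(1)$. Every frame extends to a continuous family of frames near $y$.*

*Proof.* At $(e',e')$ there is the canonical frame with $M=\mathcal A_{e'}$. Join this point to $y$ by a path in the fibre and extend $M$ along the path. The circle bundle $\operatorname{Iso}(M,\mathcal Q)$ on $[0,1]\times\hat E_x$ is trivial at $0$, hence trivial. So frames at $y$ exist. Two frames differ by a circle-valued function, and constant functions come from automorphisms of $M$.

For the last claim, extend $M$ to a neighbourhood of $y$. The frame is a section of $\operatorname{Iso}(M,\mathcal Q)$ over the compact set $\{y\}\times\hat E_x$. By Tietze's theorem it extends to a neighbourhood. Since $\hat E\to X$ is proper, this neighbourhood contains $U\times_X\hat E$ for some open $U\ni y$. ∎

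An *affine character of weight* $k\in\hat\Lambda_x^*$ is a function $a:\hat E_x\to U(1)$ with $a(z+v)=e^{2\pi ik(v)}a(z)$. Every $h\in C(\hat E_x,U(1))$ factors uniquely as
$$h=a\,e^{if},\qquad a\text{ an affine character},\quad f\text{ continuous and real},\quad\int_{\hat E_x}f=0.\tag{2}$$
The weight of $a$ is the homotopy class of $h$. The factorisation is multiplicative, continuous in parameters, and preserved by affine isomorphisms of tori.

Define a Hermitian line bundle $\mathcal L$ on $(Y\times_X\hat E)\times[0,1]$ as follows. Each frame $\theta$ at $y$ provides a unit vector $u_\theta(z,t)\in\mathcal L_{y,z,t}$, subject to the relations
$$u_{h\theta}(z,t)=e^{-itf(z)}u_\theta(z,t)\qquad(h=ae^{if}).$$
These are consistent because $h\mapsto f$ is a homomorphism that kills constants. Local families of frames give local trivialisations.

The groupoid acts on frames, and $gu_\theta(z,t)=u_{g\theta}(gz,t)$ defines an action on $\mathcal L$ by the naturality of (2). The action is continuous, because a translated local family differs from any other local family by a continuous function $h$. At $t=0$ the bundle is equivariantly trivial.

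Thus $\mathcal Q$ is equivariantly homotopic, through equivalences between the same twists, to
$$\mathcal Q^\flat=\mathcal Q\otimes\mathcal L|_{t=1}.$$
Each frame gives isomorphisms $\theta_z^\flat=\theta_z\otimes u_\theta(z,1):M\to\mathcal Q^\flat_{y,z}$. By construction,
$$(ae^{if}\theta)^\flat=a\,\theta^\flat.$$

Let $\Sigma_y$ be the set of frames at $y$ modulo null-homotopic functions. By Lemma 2, these sets form an equivariant covering $\Sigma\to Y$. It is a torsor for $\hat\Lambda^*$, with $k\cdot[\theta]=[a_k\theta]$ for any affine character $a_k$ of weight $k$. For $\sigma=[\theta]$, the space of sections
$$\mathcal N_\sigma=\{z\mapsto\theta_z^\flat(\mu):\mu\in M\}$$
depends only on $\sigma$. These spaces form an equivariant equivalence $\mathcal N$ over $\Sigma$ between $\mathcal A_e$ and $\mathcal A_{e'}$, and $\mathcal N_{k\cdot\sigma}=a_k\mathcal N_\sigma$.

Let $o(e)\in\Sigma_{(e,e)}$ be the class of the canonical frame. Then $\mathcal N_{o(e)}=\mathcal A_e$, equivariantly.

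Translation by $V$ in the first variable of $Y$ lifts, by path lifting, to an equivariant action $\sigma\mapsto\sigma+v$ on $\Sigma$. This action commutes with $\hat\Lambda^*$. We claim that
$$o(e)+\lambda=\varphi(\lambda)\cdot o(e)\qquad(\lambda\in\Lambda).\tag{3}$$
Write $o(e)+\lambda=k\cdot o(e)$, and trivialise the twists on the fibres. Over the loop $t\mapsto(e+t\lambda,e)$, the kernel $\mathcal Q$ becomes the line bundle $\mathcal P_{e+t\lambda,z}\otimes\mathcal P_{e,z}^*$ on $S^1\times\hat E_x$. A path of frames exhibits it as obtained by clutching with a function of homotopy class $k$. So $k$ is the contraction of the mixed component of $c_1(\mathcal P)$ with $\lambda$, up to a universal sign. We choose the sign of $\varphi$ so that (3) holds.

Every point of $\Sigma$ has the form $k\cdot o(e')+v$. By (3), the only ambiguity is $(k,v)\sim(k+\varphi\lambda,\,v-\lambda)$. Hence
$$w:\Sigma\to V,\qquad w(k\cdot o(e')+v)=v+\varphi^{-1}k,$$
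is well defined, continuous and equivariant. It satisfies
$$w(\sigma+v)=w(\sigma)+v,\qquad w(k\cdot\sigma)=w(\sigma)+\varphi^{-1}k.\tag{4}$$
Put
$$\Sigma_0=w^{-1}(0)=\{k\cdot o(e')-\varphi^{-1}k\ :\ e'\in E,\ k\in\hat\Lambda^*/\varphi\Lambda\}.\tag{5}$$
The map $(v,\sigma)\mapsto\sigma+v$ identifies $V\times_X\Sigma_0$ with $\Sigma$, and $w$ with the first projection. The second coordinate $e'$ defines a $d$-sheeted covering $q_0:\Sigma_0\to E$. In particular, $\Sigma_0\to X$ is proper.

## 4. The composition formula and Theorem A

Let $A_0=\Gamma_0(\Sigma_0,q_0^*\mathcal A)$. The sections of $\mathcal N|_{\Sigma_0}$ define a class $[\mathcal N_0]\in KK^{\mathcal G}(A,A_0)$, where $A$ acts through the first coordinate $e$. Let $[q_0]\in KK^{\mathcal G}(A_0,A)$ be the transfer.

**Proposition 3.** *For a triple of any degree, $\tau\hat\tau=[\mathcal N_0][q_0]$.*

*Proof.* **Step 1: reordering.** The interchange law gives
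$$\tau\hat\tau=[\mathcal P]\,(1_{C_0(E)}\otimes\tau^\vee)\,(\Delta_E\otimes1_A).$$
By §3, $[\mathcal P](1\otimes[\mathcal P^*])=[\mathcal Q]=[\mathcal Q^\flat]$. Therefore $\tau\hat\tau=\kappa\,(\Delta_E\otimes1_A)$, where
$$\kappa=[\mathcal Q^\flat](1\otimes\delta_{\hat E}\otimes1)\in KK^{\mathcal G}(A,\ C_0(E)\otimes\mathrm{Cl}(V)\otimes A).$$

**Step 2: a Bott cycle on $\Sigma$.** For $t\in[0,1]$, consider the bundle on $V\times_X\Sigma_0$ with fibre $\mathrm{Cl}(V)\otimes\mathcal N_{\sigma+tv}$ at $(v,\sigma)$. Its sections vanishing at infinity form a Hilbert module over $C_0(V)\otimes\mathrm{Cl}(V)\otimes A_0$. Let $a\in A$ act by its value at $e(\sigma)+tv$, and let the operator be Clifford multiplication by $b(v)$.

This operator is invariant, odd and self-adjoint, and it graded-commutes with $A$. The product of $a$ with $1-b(v)^2=(1+|v|^2)^{-1}$ is a continuous field of compact operators. It vanishes at infinity uniformly in $t$, because $\Sigma_0\to X$ is proper.

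We therefore have a homotopy of equivariant cycles. Comparing $t=1$ with $t=0$ gives
$$\kappa':=\big[\Gamma_0(\Sigma,\mathrm{Cl}(V)\otimes\mathcal N),\ b(w)\big]=[\mathcal N_0](\beta\otimes1_{A_0}).\tag{6}$$

**Step 3: Fourier expansion.** Let $q:\Sigma\to Y$ be the covering. We claim that $\kappa=\kappa'[q]$.

The module of $\kappa$ has fibre $\mathrm{Cl}(V)\otimes L^2(\hat E_x,\mathcal Q_y^\flat)$ at $y$. A frame identifies $L^2(\hat E_x,\mathcal Q_y^\flat)$ with $L^2(\hat E_x)\otimes M$. Fourier series then give
$$L^2(\hat E_x,\mathcal Q_y^\flat)=\bigoplus_{\sigma\in\Sigma_y}\mathcal N_\sigma.$$
This decomposition is equivariant, and local families of frames show that it is continuous in $y$. It identifies the module of $\kappa$ with that of $\kappa'[q]$. The operator $F$ of $\kappa'[q]$ acts on the summand $\sigma$ by $b(w(\sigma))$. It remains to show that $F$ is a $b(D_{\hat E})$-connection.

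Take a family of frames $(M,\theta)$ over a small open set $U\subset Y$, and put $\sigma(y)=[\theta_y]$. Let $\xi=\theta^\flat(\mu)$, where $\mu$ is a homogeneous, compactly supported section of $M$. Such sections $\xi$ have dense span, since $\theta$ can be multiplied by any affine character.

On the $k$-th Fourier mode, $b(D_{\hat E})$ is multiplication by $b(\varphi^{-1}k)$. The operator $T_\xi$ maps this mode into the summand $k\cdot\sigma(y)$, by a compact operator of norm at most $\|\mu\|$. By (4), the operator $FT_\xi-(-1)^{|\xi|}T_\xi b(D_{\hat E})$ is therefore block diagonal with compact blocks. Its $k$-th block has norm at most
$$\|\mu\|\sup_{y\in\operatorname{supp}\mu}\big\|b\big(w(\sigma(y))+\varphi^{-1}k\big)-b(\varphi^{-1}k)\big\|.$$
This tends to $0$ as $k\to\infty$, because $w(\sigma(y))$ is bounded on the support of $\mu$. So the operator is compact, and the claim follows.

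**Step 4: unwrapping the torus.** Factor $q$ as
$$V\times_X\Sigma_0\xrightarrow{\ q_1\ }E\times_X\Sigma_0\xrightarrow{\ 1\times q_0\ }Y,\qquad q_1(v,\sigma)=(e(\sigma)+v,\sigma).$$
Over $\mathcal G\ltimes\Sigma_0$, the pull-back of $E$ has the invariant section $\sigma\mapsto e(\sigma)$. Apply Lemma 1 over this groupoid, tensor with $\mathrm{Cl}(V)\otimes q_0^*\mathcal A$, compose with $s$, and forget to $\mathcal G$. This gives
$$[q_1](\Delta_E\otimes1_{A_0})=\Delta_V\otimes1_{A_0}.$$
By the interchange law, $[q](\Delta_E\otimes1_A)=(\Delta_V\otimes1_{A_0})[q_0]$. Combining this with Steps 1 and 3, (6) and (1), we obtain
$$\tau\hat\tau=[\mathcal N_0]\,(\beta\Delta_V\otimes1_{A_0})\,[q_0]=[\mathcal N_0][q_0].\qquad∎$$

**Proof of Theorem A.** If $d=1$, then $\Sigma_0=o(E)$ and $\mathcal N|_{\Sigma_0}=\mathcal A$. Hence $\tau\hat\tau=1_A$.

The same result for the reversed triple shows that $\tau^\vee$ has a right inverse. Since $s$ is invertible, $\hat\tau$ has a right inverse too. It also has the left inverse $\tau$, so $\tau$ and $\hat\tau$ are mutually inverse.

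A principal bundle has a constant metric, and then $\mathrm{Cl}(V^*)$ only shifts degrees by $n$. For proper $\mathcal G$, an invariant metric is obtained by averaging with a cut-off function. The statements about K-theory follow by descent. ∎

## 5. Proof of Theorem C

Use a constant metric. The ring $KK^{\mathcal G}(C_0(X),C_0(X))$ acts centrally on all $KK^{\mathcal G}$-groups.

**(1)** For fixed $k\in\hat\Lambda^*$ and a fixed vector $v$, the map $e\mapsto k\cdot o(e)+v$ is equivariant. Pulling $\mathcal N$ back along it gives a class $\nu(k,v)\in KK^{\mathcal G}(A,A)$. Scaling $v$ is a homotopy, and $\mathcal N_{k\cdot o(e)}=\hat\ell_k\otimes\mathcal A_e$. Hence
$$\nu(k,v)=\nu(k,0)=[\hat\ell_k]\cdot1_A.$$
By Proposition 3 and (5),
$$\tau\hat\tau=\sum_{k\in\hat\Lambda^*/\varphi\Lambda}\nu(k,-\varphi^{-1}k)=\hat\rho\cdot1_A.$$
Converting the constant Clifford factors into degree shifts introduces at most a sign. The other formula follows by reversing the triple.

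**(2)** By (3), $\nu(\varphi\lambda,0)=\nu(0,\lambda)=1_A$. Evaluation trivialises the pull-back of $\ell_j$ to $E$, so $[\ell_j]\cdot1_A=1_A$. Together with the symmetric statements, this gives:
$$\Lambda^*\oplus\varphi\Lambda\ \text{ fixes }1_A,\qquad\varphi^t\hat\Lambda\oplus\hat\Lambda^*\ \text{ fixes }1_{\hat A}.\tag{7}$$
After inverting $d$, the classes $\varepsilon=d^{-1}\hat\rho\cdot1_A$ and $\hat\varepsilon=d^{-1}\rho\cdot1_{\hat A}$ are therefore the averaging idempotents of $\hat\Lambda^*/\varphi\Lambda$ and $\Lambda^*/\varphi^t\hat\Lambda$.

By (7) and centrality, $\tau=\varepsilon\tau\hat\varepsilon$ and $\tau^\vee=\hat\varepsilon\tau^\vee\varepsilon$. By part (1), $\tau\tau^\vee=\pm d\varepsilon$ and $\tau^\vee\tau=\pm d\hat\varepsilon$. This proves (2).

**(3)** Every $(j,k)\in S^\perp$ acts trivially, because $\ell_j\otimes\hat\ell_k$ is then the trivial representation. The annihilator of $S^\perp+(\Lambda^*\oplus\varphi\Lambda)$ is $S\cap(0\times\hat\Phi)$. If this vanishes, (7) shows that all of $\Lambda^*\oplus\hat\Lambda^*$ fixes $1_A$, so $\varepsilon=1$. The other half of $(*)$ gives $\hat\varepsilon=1$. Thus $(*)$ implies invertibility.

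Conversely, suppose $\chi(g)=0$ and $0\ne\hat\chi(g)\in\hat\Phi$. Restrict to $\Gamma_0=\langle g\rangle$, and fix $e_0\in E$ and $z_0\in\hat E$. The bundle $v\mapsto\mathcal N_{o(e_0)+v}$ is a $\Gamma_0$-equivariant equivalence over $V$ between $\mathcal A_{e_0+v}$ and the constant twist $\mathcal A_{e_0}$.

Normalise the affine characters by $a_k(z_0)=1$. By (3), multiplication by $a_{\varphi\lambda}$ lifts the translation action of $\Lambda$ to this bundle. The lift commutes with $\Gamma_0$ because $\hat\chi(g)\in\hat\Phi$. So the equivalence descends to $E$.

Projective representations of a cyclic group lift to representations. It follows that
$$K_*^{\Gamma_0}(A)\cong R(\Gamma_0)\otimes K^*(E)$$
as $R(\Gamma_0)$-modules. Some $\hat\ell_k$ is a nontrivial character of $\Gamma_0$, so $\varepsilon\ne1$ on this group after tensoring with $\mathbb Q$. By part (2), $\tau$ is not rationally injective there.

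Symmetrically, if $S\cap(\Phi\times0)\ne0$, then $\tau$ fails to be rationally surjective for some cyclic subgroup. ∎

## 6. Proof of Theorem B

### 6.1 The orientation twist

Let $G=GL_n(\mathbb R)$. Let $\mathrm{Cl}(\mathbb R^n)$ carry the standard $O(n)$-action, and let $\mathrm{Cl}_n$ be the same algebra with trivial action. The action on $\mathrm{Cl}(\mathbb R^n)\otimes\mathrm{Cl}_n=\operatorname{End}(W)$ is implemented by a Pin double cover of $O(n)$, with reflections acting by odd operators.

Since $O(n)\subset G$ is a homotopy equivalence, this cover extends to a central double cover $\tilde G$. Let $H\subset L^2(\tilde G)$ be the subspace on which the nontrivial central element of the cover acts by $-1$. Grade it by the sign of the determinant, and put $\mathfrak o=\mathbb K(H)\otimes\mathrm{Cl}_n$.

This is a $G$-algebra. The bimodule $\operatorname{Hom}(W,H)$ shows that it is $O(n)$-equivariantly Morita equivalent to $\mathrm{Cl}(\mathbb R^n)$. Define $\mathfrak o(V)$ as the bundle associated with the frame bundle of $V$. Whenever $V$ has an invariant metric, $\mathfrak o(V)$ is equivariantly Morita equivalent to $\mathrm{Cl}(V^*)$.

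### 6.2 Parts (1) and (2)

We use Kasparov's Dirac–dual Dirac method [K2, §5]. Let $P$ be the algebra of sections of the Clifford bundle of $G/O(n)$. There are classes $\alpha\in KK^G(P,\mathbb C)$ and $\eta\in KK^G(\mathbb C,P)$ with $\alpha\eta=1_P$ and $\eta\alpha=\gamma$. The restriction of $\gamma$ to $O(n)$ is $1$. Pulling back along the frame bundle gives $P_V$, $\alpha_V$, $\eta_V$ and $\gamma_V$.

Let $\mathcal M\to X$ be the bundle of metrics on $V$. Then $P_V$ is a $\mathcal G\ltimes\mathcal M$-algebra. Over $\mathcal M$ there is a tautological invariant metric, so Theorem A applies over $\mathcal G\ltimes\mathcal M$. Tensor the resulting equivalence with $P_V$ over $\mathcal M$ and forget to $\mathcal G$. With $B=\mathfrak o(V)\otimes\hat A$, we obtain an invertible class
$$y\in KK^{\mathcal G}(P_V\otimes A,\ P_V\otimes B).$$
Since $\alpha_V\eta_V=1$, the two classes
$$(\eta_V\otimes1_A)\,y\,(\alpha_V\otimes1_B),\qquad(\eta_V\otimes1_B)\,y^{-1}(\alpha_V\otimes1_A)$$
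have products $\gamma_V\cdot1_A$ and $\gamma_V\cdot1_B$.

Over a proper $\mathcal G$-space, $V$ has an invariant metric. Its frame bundle then reduces to $O(n)$, so $\gamma_V$ pulls back to $1$. Hence $\gamma_V\cdot1_D=1_D$ for every proper $\mathcal G$-algebra $D$. In particular, $\gamma_V$ acts as the identity on
$$K_*^{\rm top}(\mathcal G;-)=\varinjlim KK_*^{\mathcal G}(C_0(Z),-),$$
where $Z$ runs over the cocompact subspaces of the universal proper space. This proves (1).

If $\mathcal G$ is a-T-menable, Tu's theorem [Tu] says that $1_{C_0(X)}$ factors in $KK^{\mathcal G}$ through a proper algebra. Centrality then gives $\gamma_V=1$. For $n\le2$, the group $GL_n(\mathbb R)$ is itself a-T-menable, so $\gamma=1$ by [HK]. This proves (2). ∎

### 6.3 Part (3)

Kazhdan projections are a classical source of obstructions in KK-theory; compare [Sk]. Here we combine one with a parity argument.

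**Lemma 4.** *Let $\Gamma=SL_3(\mathbb Z)$ act on $\mathbb R^3$ by the standard representation or its dual. Let $H_0\ne0$ be a separable, ungraded, projective unitary representation of $\Gamma$. Then $B=C_0(\mathbb R^3)\otimes\mathbb K(H_0)$ is not $KK^\Gamma$-equivalent to $\mathbb C$ in either degree.*

*Proof.* Forgetting $\Gamma$ shows that an equivalence must be odd. Suppose $y\in KK_1^\Gamma(\mathbb C,B)$ is invertible. Represent it by an odd cycle on an ungraded equivariant Hilbert $B$-module $\mathcal E$.

We use full crossed products. The group $\Gamma$ has property (T) [BHV], so there is a projection $p\in C^*(\Gamma)$ that acts in every unitary representation as the projection onto the invariant vectors. The trivial representation shows that $[p]\ne0$. Hence the image of $[p]$ under the descent of $y$ is a nonzero element of $K_1(B\rtimes\Gamma)$.

This element is represented on the module $p(\mathcal E\rtimes\Gamma)$. It therefore comes from $K_1(J)$, where $J\subset B\rtimes\Gamma$ is the closed ideal spanned by the inner products of that module. We show that $K_1(J)=0$, which is a contradiction.

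Let $\mathcal H$ be an irreducible representation of $B\rtimes\Gamma$ that does not vanish on $J$. Then
$$(\mathcal E\otimes_B\mathcal H)^\Gamma=p(\mathcal E\rtimes\Gamma)\otimes_{B\rtimes\Gamma}\mathcal H\ne0.$$
The spectral measure of a nonzero invariant vector, for the action of $C_0(\mathbb R^3)$, is a nonzero finite invariant measure.

Any such measure is concentrated at $0$. Indeed, for $i\ne j$ the points $(1+E_{ij})^mx=x+mx_je_i$ tend to infinity unless $x_j=0$. Poincaré recurrence therefore forces $x_j=0$ almost everywhere, for each $j$.

So the spectral projection of $\{0\}$ on $\mathcal H$ is nonzero. By irreducibility it is the identity. Thus $\mathcal H=H_0\otimes U$, where $U$ is an irreducible projective representation whose cocycle $\omega$ is inverse to that of $H_0$. An invariant vector in $(\mathcal E\otimes_BH_0)\otimes U$ is a Hilbert–Schmidt intertwiner. It yields a nonzero compact operator commuting with $\Gamma$ on $U$, so $U$ is finite-dimensional.

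It follows that $J$ embeds as an ideal of $\mathbb K(H_0)\otimes C^*(\Gamma,\omega)$, and that its spectrum consists of finite-dimensional representations $U$. Each of these is isolated, by the argument of Wang [Wa]. Namely, if irreducible representations $U_i$ converge to $U$, then $U_i\otimes\overline U$ converges to the trivial representation in the Fell topology. By property (T), it eventually has an invariant vector, and then $U_i\cong U$.

Hence $J$ is a $c_0$-direct sum of algebras of compact operators, and $K_1(J)=0$. ∎

**The triple.** Let $n\ge3$, $\Lambda=\mathbb Z^n$, $T=V/\Lambda$ and $\mathcal G=T\rtimes GL_n(\mathbb Z)$. Let $E=T$, with the affine action and the trivial twist. Let $\hat E=V^*/\Lambda^*$, on which $T$ acts trivially.

For $z\in\hat E$, consider the condition
$$f(v+\lambda)=e^{2\pi iz(\lambda)}f(v)\qquad(\lambda\in\Lambda).$$
Let $\mathcal H_z$ be the Hilbert space of locally square-integrable functions on $V$ satisfying it. Let $\mathfrak P_{e,z}$ be the line of such functions on the coset $e\subset V$. These lines form the Poincaré bundle.

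The group $V\rtimes GL_n(\mathbb Z)$ acts on both bundles. Each $\lambda\in\Lambda$ acts on $\mathcal H_z$ and on $\mathfrak P_{e,z}$ by the same scalar. Therefore
$$\hat{\mathcal A}=\mathbb K(\mathcal H),\qquad\mathcal P=\operatorname{Hom}(\mathcal H,\mathfrak P)$$
are $\mathcal G$-equivariant, and they define a T-duality triple.

The space $\mathcal H_z$ has the orthonormal basis $\{e^{2\pi i\xi(\cdot)}:\xi\in z\subset V^*\}$. So the fixed-point algebra $\hat A^T$ consists of the diagonal operators and equals $C_0(V^*)$. Each spectral subspace for $T$ consists of weighted shifts and is a full module over $\hat A^T$. Thus the averaging projection in $C^*(T)$ is full for $\hat A\rtimes T$. It is also $GL_n(\mathbb Z)$-invariant. Arguing in the same way for $A=C(T)$, we obtain $GL_n(\mathbb Z)$-equivariant Morita equivalences
$$A\rtimes T\sim\mathbb C,\qquad\hat A\rtimes T\sim C_0(V^*).$$

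Suppose $A$ were $KK^{\mathcal G}$-equivalent, in some degree, to $\mathfrak o(V)\otimes\hat A$ or to $\hat A$. Restrict to $T\rtimes\Gamma$, with $\Gamma=SL_3(\mathbb Z)$ in the upper left corner. Apply the partial descent functor $KK^{T\rtimes\Gamma}\to KK^\Gamma$, which sends $D$ to $D\rtimes T$ [CE]. Then $\mathbb C$ is $KK^\Gamma$-equivalent, in some degree, to $\mathfrak o\otimes C_0(V^*)$ or to $C_0(V^*)$.

Now $V^*=\mathbb R^3\oplus\mathbb R^{n-3}$, with trivial action on the second summand. Up to a degree shift, $\mathfrak o$ is $\Gamma$-equivariantly Morita equivalent to $\mathbb K(H_0)$, where $H_0$ is the even part of $H$. Both cases contradict Lemma 4. ∎
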